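\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\indent Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\weight}{\mathsf{w}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\avg}[1]{\bigl\langle #1 \bigr\rangle}

\title{\textbf{On Random Linear Balancing Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ be even. A binary linear code of length $n$ is a balancing set
if each of its cosets contains a word of Hamming weight $n/2$.
Mazumdar, Roth, and Vontobel proved that
$\lceil \frac32 \log_2 n \rceil + \rho$ random words span a balancing
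set, except with probability exponentially small in $\rho$.
A short proof of their theorem is presented, with the explicit bound
$2^{1-\rho}$ on that probability. The proof treats all the spanning
words alike and applies Markov's inequality once, to the logarithm of
an exponential average. Their extension to almost-balancing sets is
obtained as well, and an application to encoding is described.
\end{abstract}

\section{Introduction}

Throughout, $\F$ is the binary field and $n$ is a positive even
integer. The Hamming weight of $\y \in \F^n$ is written $\weight(\y)$,
and the average of a real function $f$ on $\F^n$ is written
\[
\avg{f} = 2^{-n} \sum_{\y \in \F^n} f(\y) \; .
\]
``Random words'' are always independent and uniform over $\F^n$.

A word of weight $n/2$ is \emph{balanced}. The proportion of such words
obeys the standard estimate
\begin{equation}
\label{eq:binomial}
2^{-n} \binom{n}{n/2}
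= \prod_{j=1}^{n/2} \Bigl( 1 - \frac{1}{2j} \Bigr)
\ge \frac12 \prod_{j=2}^{n/2} \sqrt{1 - \frac1j}
= \frac{1}{\sqrt{2n}} \; .
\end{equation}
A set $\code \subseteq \F^n$ is a \emph{balancing set} if each
translate $\y + \code$ contains a balanced word.

Knuth~\cite{Knuth} used a balancing set of size $n$ to encode data into
balanced words, and Alon \emph{et al.}~\cite{ABCO} showed that no
smaller one exists. With the aim of combining balancing with error
correction, Mazumdar, Roth, and Vontobel~\cite{MRV} studied balancing
sets that are linear subspaces. Their main
result~\cite[Theorem~3.1]{MRV} is that
$\lceil \frac32 \log_2 n \rceil + \rho$ random words span a balancing
set with probability at least $1 - a \cdot 2^{-b\rho}$, where $a$ and
$b$ are positive constants and $\rho = \rho(n)$ is arbitrary.

Section~\ref{sec:main} gives a self-contained proof of that result,
with $a = 2$ and $b = 1$. It uses nothing about balanced words
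beyond~(\ref{eq:binomial}), and no probabilistic tool beyond the
inequalities of Jensen and Markov. Almost-balancing sets are treated in
Section~\ref{sec:almost}, and encoding in Section~\ref{sec:encoding}.

\section{Random linear subspaces are balancing sets}
\label{sec:main}

The following is the theorem of~\cite{MRV}, with explicit constants.

\begin{theorem}
\label{thm:main}
Let $\rho$ be a nonnegative integer, and let $\code$ be the span of
$k = \lceil \frac32 \log_2 n \rceil + \rho$ random words. Then
\[
\Prob \left\{ \text{$\code$ is a balancing set} \right\}
> 1 - 2^{1-\rho} \; .
\]
\end{theorem}

It costs nothing to replace the balanced words by an arbitrary set.

\begin{theorem}
\label{thm:cover}
Let $S \subseteq \F^n$ have density $p = 2^{-n}|S| > 0$, and let
$\code$ be the span of $k$ random words $\x_1, \x_2, \ldots, \x_k$.
Then
\[
\Prob \left\{ \text{some coset of $\code$ misses $S$} \right\}
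\le \frac{2 n \ln 2}{2^k p} \; .
\]
\end{theorem}

Results of this kind go back to Goblick~\cite{Goblick} for existence,
and to Blinovskii~\cite{Blinovskii} for random codes. The usual proofs
for random codes work in stages: some generators cover most of the
space, and the others remove what is left by repeatedly squaring the
uncovered fraction (see~\cite[\S 12.3]{CHLL} and~\cite{PZ}).
The proof in~\cite{MRV} has three stages. The first combines the
Chernoff bound, an estimate on intersections of spheres, and de~Caen's
inequality; the second amplifies the outcome; and the third applies
Markov's inequality at each step, with a tuned sequence of thresholds.

Covering by an arbitrary set has also been studied as a question on
linear hashing, by Alon \emph{et al.}~\cite{ADMPT}. The argument
closest to the one below is that of Jaber, Kumar, and
Zuckerman~\cite{JKZ}. Two ideas are taken from there: an exponential
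average detects a coset with few points of $S$, and a random generator
squares that average in expectation. (Such averages were used earlier
for list decoding~\cite{GHSZ,LW}, and the squaring step is the one
in~\cite{Goblick,DP}.) To turn these facts into a probability bound,
\cite{JKZ} uses tail lemmas for squaring processes and Azuma's
inequality. Two-sided estimates on the number of points of $S$ in each
coset are also given by Dhar and Dvir~\cite{DD}, Doron \emph{et
al.}~\cite{DLMNRR}, and Lund~\cite{Lund}. Only excerpts of~\cite{Lund}
were consulted, so no comparison with its proof is made.

The contribution here is thus the proof of Theorem~\ref{thm:cover},
rather than its statement. We center the exponential average and take
its \emph{logarithm}. This gives a nonnegative quantity whose
expectation at most doubles with each generator, so that no stages,
second moments, thresholds, or tail lemmas are needed.

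We now fix the notation. For $\y \in \F^n$, let
\[
N(\y) = \Bigl| \Bigl\{ (a_i)_{i=1}^k \in \F^k \,:\,
\y + \sum_{i=1}^k a_i \x_i \in S \Bigr\} \Bigr| \; ,
\]
and write $\mu = 2^k p$. Each coefficient vector contributes $p$ to the
average of $N$. Hence $\avg{N} = \mu$ for every choice of
$\x_1, \ldots, \x_k$, linearly independent or not. Given $s > 0$,
define the random variable
\[
L = \ln \avg{\e^{s(\mu - N)}} \; .
\]
One lemma is needed; it is proved after the two theorems.

\begin{lemma}
\label{lem:log}
For every $s > 0$,
\[
\E \{ L \} \le \mu \, (\e^{-s} - 1 + s) \le \mu s^2/2 \; .
\]
\end{lemma}

\textbf{Proof of Theorem~\ref{thm:cover}.}
Since $\e^z \ge 1 + z$ and $\avg{\mu - N} = 0$, we always have
$L \ge 0$. Keeping a single term of the average gives, for every $\y$,
\begin{equation}
\label{eq:oneterm}
L \ge s \, (\mu - N(\y)) - n \ln 2 \; .
\end{equation}
Take $s = (2n \ln 2)/\mu$. If a coset $\y + \code$ misses $S$, then
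$N(\y) = 0$, and~(\ref{eq:oneterm}) reads $L \ge \mu s/2$.
By Markov's inequality and Lemma~\ref{lem:log},
\[
\Prob \left\{ L \ge \mu s/2 \right\}
\le \frac{\mu s^2/2}{\mu s/2} = s \; ,
\]
which is the claimed bound.\qed

\medskip
\textbf{Proof of Theorem~\ref{thm:main}.}
Let $S$ consist of the balanced words. By~(\ref{eq:binomial}) we have
$2^k p \ge 2^\rho n/\sqrt2$, so the bound in Theorem~\ref{thm:cover} is
at most $(2\sqrt2 \ln 2) \, 2^{-\rho} < 2^{1-\rho}$.\qed

\medskip
\textbf{Proof of Lemma~\ref{lem:log}.}
With $1_S$ denoting the indicator function of $S$, put
\[
f_0(\y) = s \, (p - 1_S(\y)) \; , \qquad
f_i(\y) = f_{i-1}(\y) + f_{i-1}(\y + \x_i) \quad (1 \le i \le k) \; ,
\]
and let $L_i = \ln \avg{\e^{f_i}}$. Then $f_k = s(\mu - N)$, so
$L_k = L$. Fix $\x_1, \ldots, \x_{i-1}$ and take the expectation over
$\x_i$ alone. By the concavity of the logarithm,
\[
\E_{\x_i} \{ L_i \}
\le \ln \Bigl( 2^{-2n} \sum_{\y \in \F^n} \e^{f_{i-1}(\y)}
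\sum_{\x \in \F^n} \e^{f_{i-1}(\y + \x)} \Bigr)
= 2 L_{i-1} \; ,
\]
where the equality holds because $\y + \x$ runs over $\F^n$ as $\x$
does. Therefore,
\[
\E \{ L \} \le 2^k L_0
= 2^k \bigl( sp + \ln ( 1 + p(\e^{-s} - 1) ) \bigr)
\le \mu \, (\e^{-s} - 1 + s) \le \mu s^2/2 \; .
\]
The last two steps use $\ln(1+z) \le z$ and
$\e^{-s} \le 1 - s + s^2/2$, the latter being valid for all
$s \ge 0$.\qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
The exponent $b = 1$ cannot be increased. With probability $2^{-k}$,
all the generators have even weight, and then $\code$ balances no word
whose weight differs in parity from $n/2$. For fixed $n$ and
$\rho \to \infty$, this rules out a failure bound
$a \cdot 2^{-b\rho}$ with $b > 1$.\qed
\end{remark}

\begin{remark}
For $k \le n$, both theorems also hold for a uniformly chosen subspace
of dimension exactly $k$. Indeed, choose uniformly a $k$-dimensional
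subspace that contains $\code$. By symmetry it is uniform among all
$k$-dimensional subspaces, and each of its cosets contains a coset
of~$\code$.\qed
\end{remark}

\begin{remark}
The existence result~\cite[Theorem~2.2]{MRV} follows from the same
lemma. For the balanced words and $\rho = 0$ we have
$\mu \ge n/\sqrt2 > n \ln 2$. For large $s$, the first inequality of
Lemma~\ref{lem:log} then gives $\E\{L\} < \mu s - n \ln 2$.
By~(\ref{eq:oneterm}), some choice of $\lceil \frac32 \log_2 n \rceil$
generators has $N(\y) > 0$ for all $\y$.\qed
\end{remark}

\section{Almost-balancing sets}
\label{sec:almost}

Let $\lambda$ be an integer with $0 \le \lambda < n/2$.
Following~\cite{MRV}, we call $\code$ a
\emph{$\lambda$--almost-balancing set} if each of its translates meets
\[
S_\lambda = \left\{ \y \in \F^n \,:\,
|\weight(\y) - n/2| \le \lambda \right\} \; .
\]
The next statement is an explicit form of~\cite[Theorem~4.2]{MRV}.

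\begin{theorem}
\label{thm:almost}
Assume that $\lambda \le c \sqrt{n}$, where $c \ge 1$. Let $\rho$ be a
nonnegative integer, and let $\code$ be the span of
$k = \lceil \frac32 \log_2 n - \log_2 (2\lambda+1) \rceil + \rho$
random words. Then
\[
\Prob \left\{ \text{$\code$ is a $\lambda$--almost-balancing set}
\right\} > 1 - 6c \cdot 2^{-\rho} \; .
\]
\end{theorem}

\textbf{Proof.}
Let $m = \lfloor c\sqrt{n} \rfloor$, so that $m \ge \lambda$. The
weight of a random word has mean $n/2$ and variance $n/4$. By
Chebyshev's inequality, it is one of the $2m+1$ integers nearest to
$n/2$ with probability at least $3/4$. The central $2\lambda+1$ of
these values are the most likely ones, so the density $p$ of
$S_\lambda$ satisfies
\[
p \ge \frac34 \cdot \frac{2\lambda+1}{2m+1}
\ge \frac{2\lambda+1}{4c\sqrt{n}} \; .
\]
Thus $2^k p \ge 2^\rho n/(4c)$, and Theorem~\ref{thm:cover} bounds the
failure probability by
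$(8c \ln 2) \, 2^{-\rho} < 6c \cdot 2^{-\rho}$.\qed

\section{Encoding into balanced words}
\label{sec:encoding}

Given a word $\y$, the encoder in~\cite[Section~5]{MRV} searches
exhaustively through a random linear balancing set, of about
$2^\rho n^{3/2}$ words, for some $\x$ that makes $\y + \x$ balanced.
Lemma~\ref{lem:log} shows that there are typically many such words
$\x$, for all inputs at once.

\begin{theorem}
\label{thm:many}
Let $\code$ be as in Theorem~\ref{thm:main}. With probability greater
than $1 - 2^{3-\rho}$, the proportion of balanced words in every coset
of $\code$ exceeds $1/\sqrt{8n}$.
\end{theorem}

\textbf{Proof.}
Let $S$ consist of the balanced words, and take $s = (4n \ln 2)/\mu$.
If $N(\y) \le \mu/2$ for some $\y$, then $L \ge \mu s/4$
by~(\ref{eq:oneterm}). By Markov's inequality and Lemma~\ref{lem:log},
this has probability at most
$2s \le (8\sqrt2 \ln 2) \, 2^{-\rho} < 2^{3-\rho}$.
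All the words of $\code$ have equally many representations
$\sum_i a_i \x_i$, so the proportion of balanced words in $\y + \code$
is $2^{-k} N(\y)$. Outside the event above, this exceeds
$p/2 \ge 1/\sqrt{8n}$ for every~$\y$.\qed

\medskip
For such a code, an encoder that tries independent uniform words of
$\code$ needs fewer than $\sqrt{8n}$ trials on average, whatever its
input.

\end{document}
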